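\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\e{\epsilon}\def\l{\lambda}\def\bA{\mathbf A}
\def\Anc{\operatorname{Anc}}\def\one{\mathbf 1}

\begin{document}
\title[$T$-systems with zero algebraic entropy]{$T$-systems with zero algebraic entropy: dimension and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $T$-system on a lattice, with any number of fields, arbitrary exponents and arbitrary time shifts, has zero algebraic entropy only if the lattice has dimension at most three. In dimension three such a system has an additive labeling. If, in addition, one of its two dependency graphs is symmetric, then it is the octahedron recurrence.
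\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{$T$-system} is a family of recurrences
\begin{equation}\label{eq:intro}
T_s(n)\,T_s(n+p_s)=M_+ +M_-,
\end{equation}
one for each site $s$ and time $n$, in which $M_\pm$ are monomials in the variables $T$ and every relation is an exchange relation of a cluster algebra~\cite{FZ1}. The best known example is the \emph{octahedron recurrence}, or Hirota--Miwa equation,
\begin{equation}\label{eq:oct}
T_{i,j,k-1}T_{i,j,k+1}=T_{i-1,j,k}T_{i+1,j,k}+T_{i,j-1,k}T_{i,j+1,k},
\end{equation}
which has three independent variables.

Which $T$-systems are integrable? For finite bipartite quivers, Keller~\cite{K} proved Zamolodchikov periodicity for pairs of Dynkin diagrams, and Galashin and Pylyavskyy~\cite{GP1,GP2,GP3}, building on work of Stembridge~\cite{St}, classified the candidates for periodicity, linearizability and zero \emph{algebraic entropy}. The last property, which says that degrees grow subexponentially, is a standard test of integrability for maps~\cite{BV} and for lattice equations~\cite{TGR,Vi}. It is shown in~\cite{GP3} to force a \emph{weakly subadditive labeling} of the quiver. Outside the bipartite case, Fordy and Marsh~\cite{FM} and Fordy and Hone~\cite{FH} studied systems with a single site. Mizuno~\cite{Mi} described all finite $T$-systems by pairs of polynomial matrices, and showed that the periodic ones have strictly subadditive labelings.

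The number of independent variables is a more basic issue. Systems of the form~\eqref{eq:intro} exist on lattices of every dimension; see for instance~\cite{KKMOT}. Yet the known integrable ones have at most three independent variables. This is an instance of a long-standing observation about discrete integrable systems in general~\cite{BS,ABS}, with a counterpart for dispersive waves in the work of Zakharov and Schulman~\cite{ZS}.

In this text we prove that the restriction is real: every $T$-system of dimension four or more has positive algebraic entropy. There is no assumption on the number of fields, on the exponents or on the shifts $p_s$, and the quiver need not be bipartite. We also show that, under a symmetry assumption, \eqref{eq:oct} is the only system of dimension three with zero entropy.

The proof attaches two directed graphs to the system, one for each monomial. In Section~\ref{sec:entropy} we translate zero entropy into a condition on two determinants. In Section~\ref{sec:structure} we show that the two graphs must cross everywhere, while each of them can only spread along lines. The dimension bound follows in Section~\ref{sec:dim}, and the characterization of~\eqref{eq:oct} in Section~\ref{sec:classif}. Section~\ref{sec:conj} lists what remains open.

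\section{Main results}

A \emph{quiver} is a directed graph without loops or directed $2$-cycles. \emph{Mutation} at a vertex $k$ adds an arrow $i\to j$ for every path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles.

Fix integers $d\ge0$, $r\ge1$ and $p_0,\dots,p_{r-1}\ge1$. A \emph{site} is a pair $s=(a,q)$ with $a\in\{0,\dots,r-1\}$ and $q\in\Z^d$. We call $a$ its \emph{class} and put $p_s=p_a$. Let $S$ be the set of sites and let $J=S\times\Z$. The group $\Z^d\times\Z$ acts on $J$ by translations. For $j=(s,n)\in J$ of class $a$ and for $t\in\Z$, put
\[
\tau(j)=rn+a,\qquad j^\pm=(s,n\pm p_s),\qquad I_t=\{j\in J:\tau(j^-)<t\le\tau(j)\}.
\]

\begin{definition}\label{dfn:T}
A \emph{$T$-system of dimension $d+1$} is given by connected, locally finite quivers $Q_t$ with vertex sets $I_t$, for $t\in\Z$, such that:
\begin{enumerate}
\item translation by $(q,n)$ takes $Q_t$ to $Q_{t+rn}$;
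\item the vertices $k$ with $\tau(k)=t$ are pairwise non-adjacent in $Q_t$, and $Q_{t+1}$ is obtained by mutating at all of them and renaming each $k$ as $k^+$.
\end{enumerate}
Let $n^+_{jk}$ (resp., $n^-_{jk}$) be the number of arrows $j\to k$ (resp., $k\to j$) in $Q_{\tau(k)}$. The relations of the $T$-system are
\begin{equation}\label{eq:T}
T_kT_{k^+}=\prod_jT_j^{\,n^+_{jk}}+\prod_jT_j^{\,n^-_{jk}}\qquad(k\in J).
\end{equation}
\end{definition}

Note that $n^\pm_{jk}=0$ unless $\tau(j^-)<\tau(k)<\tau(j)$. Connectedness ensures that the system is not a stack of independent systems of smaller dimension.

\begin{example}
For $d=0$, the connected bipartite recurrent quivers of~\cite{GP3} are the source of examples with all $p_a=1$, and the case $r=1$ gives the recurrences of~\cite{FM}. In general, $d=0$ corresponds to the skew-symmetric $T$-data of~\cite{Mi} with diagonal $N_0$. The recurrence~\eqref{eq:oct}, on one parity class of $i+j+k$, has $d=2$. Replacing one of its monomials by the product over all neighbors in $\Z^{d-1}$ gives a $T$-system of dimension $d+1$ for every $d\ge2$.
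\end{example}

By the Laurent phenomenon~\cite{FZ1}, each $T_j$ is a Laurent polynomial in finitely many of the initial variables $T_i$, $i\in I_0$. Let $\deg(t)$ be the largest absolute value of an exponent occurring in some $T_j$ with $0\le\tau(j)\le t$.

\begin{definition}
The $T$-system has \emph{zero algebraic entropy} if $\frac1t\log\deg(t)\to0$ as $t\to\infty$.
\end{definition}

\begin{definition}[{cf.~\cite{GP3}}]
A positive function $\l$ on $J$ that depends only on the class is a \emph{weakly subadditive labeling} if $2\l_k\ge\sum_jn^\pm_{jk}\l_j$ for all $k$ and both signs. It is \emph{additive} if equality always holds.
\end{definition}

Our first main result is the following.

\begin{theorem}\label{thm:dim}
A $T$-system with zero algebraic entropy has dimension at most three. It admits a weakly subadditive labeling, and in dimension three it admits an additive labeling.
\end{theorem}

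For $\e\in\{+,-\}$, let $\Gamma_\e$ be the directed graph on $S$ with an edge $s\to s'$ whenever $n^\e_{jk}>0$ for some $j$ at site $s$ and some $k$ at site $s'$. We call $\Gamma_\e$ \emph{symmetric} if the reverse of every edge is an edge. For a bipartite recurrent quiver both graphs are symmetric, and they form the associated bigraph.

\begin{theorem}\label{thm:oct}
Consider a $T$-system of dimension three in which at least one of $\Gamma_+$, $\Gamma_-$ is symmetric. It has zero algebraic entropy if and only if it becomes the octahedron recurrence~\eqref{eq:oct} after relabeling the variables.
\end{theorem}

\begin{remark}
In the bipartite case, a labeling bounds the dimension by itself, because an infinite periodic undirected graph with a subadditive function is a union of paths and finite graphs. For directed graphs this fails. Replace each vertex of $\Z^3$ by a directed hexagon, and let the six vertices of the hexagon receive one edge each from the six neighboring hexagons. The result is strongly connected, and the constant function is additive on it. Non-symmetric graphs do occur in periodic $T$-systems, for example in type $B$~\cite{IIKKN}. Our proof rules out the three-dimensional ones by combining positivity in cluster algebras with a theorem on Mahler measure.
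\end{remark}

\section{Preliminaries}

We write $[x]_+=\max(x,0)$. Inequalities between vectors or matrices are entrywise.

\subsection{The two matrices of a $T$-system}
Define operators $A_\pm$ on functions on $J$, together with their transposes, by
\[
(A_\pm v)_j=v_j+v_{j^-}-\sum_kn^\pm_{jk}v_k,\qquad
(A_\pm^Tx)_k=x_k+x_{k^+}-\sum_jn^\pm_{jk}x_j .
\]
The next identity is Mizuno's symplectic property~\cite{Mi}. We include a proof since our quivers are infinite.

\begin{lemma}\label{lem:sympl}
We have $A_+A_-^T=A_-A_+^T$.
\end{lemma}
\begin{proof}
Let $b^t_{ij}$ be the number of arrows $i\to j$ in $Q_t$ minus the number of arrows $j\to i$. For a function $x$ on $J$ and $j\in I_t$, put $y^t_j=\sum_ib^t_{ij}x_i$. If $\tau(k)=t$, then
\[
y^t_k=-y^{t+1}_{k^+}=(A_-^Tx-A_+^Tx)_k .
\]
If $i,j\in I_t\cap I_{t+1}$, then $b^{t+1}_{ij}=b^t_{ij}+\sum_{\tau(k)=t}(n^+_{ik}n^-_{jk}-n^-_{ik}n^+_{jk})$. Also $b^{t+1}_{k^+j}=-b^t_{kj}=n^+_{jk}-n^-_{jk}$. Therefore
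\[
y^{t+1}_j-y^t_j=\sum_{\tau(k)=t}\Big(n^+_{jk}(A_-^Tx)_k-n^-_{jk}(A_+^Tx)_k\Big).
\]
Summing over $\tau(j^-)<t<\tau(j)$ gives $(A_+A_-^Tx)_j=(A_-A_+^Tx)_j$.
\end{proof}

On functions of the form $v_{(s,n)}=v_sz^{-n}$, the operator $A_\pm$ acts by the $S\times S$ matrix
\[
\bA_\pm(z)_{ss'}=\delta_{ss'}(1+z^{p_s})-\sum_mn^\pm_{(s,m),(s',0)}z^m .
\]
Lemma~\ref{lem:sympl} becomes
\begin{equation}\label{eq:sympl}
\bA_+(1/z)\,\bA_-(z)^T=\bA_-(1/z)\,\bA_+(z)^T .
\end{equation}
For $w\in(\C^*)^d$, on functions of the form $v_{(a,q,n)}=v_aw^{-q}z^{-n}$, the operator $A_\pm$ acts by the $r\times r$ matrix
\[
A_\pm(z,w)_{ab}=\sum_{q\in\Z^d}\bA_\pm(z)_{(a,q),(b,0)}\,w^q .
\]
We write $A_\pm(z,1)$ when $w=(1,\dots,1)$.

The condition $\tau(j^-)<\tau(k)<\tau(j)$ shows that $A_\pm(z,w)$ is polynomial in $z$, that $A_\pm(0,w)$ is lower unitriangular, and that $\operatorname{diag}(z^{-p_a})A_\pm(z,w)$ tends to an upper unitriangular matrix as $z\to\infty$. Thus every principal minor is a monic polynomial in $z$ of positive degree with constant term $1$.

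\subsection{$M$-matrices}\label{sec:M}
Call a real square matrix \emph{stable} if its off-diagonal entries are nonpositive and it has a nonnegative inverse. We use the following standard facts~\cite[Chapters~2 and~6]{BP} about matrices with nonpositive off-diagonal entries.
\begin{itemize}
\item A matrix $A$ is stable if and only if $A^Tu>0$ for some $u>0$. For $N\ge0$, the matrix $2I-N$ is stable if and only if $N$ has spectral radius less than $2$. Principal submatrices of a stable matrix are stable.
\item If $A$ is stable, then $(A^{-1})_{cs}>0$ if and only if there is a directed path, possibly of length zero, from $c$ to $s$ along nonzero entries of $A$.
\item Stability is an open condition. A limit of stable matrices is either stable or has a nonzero null vector $v\ge0$. If a singular limit is irreducible, then $0$ is a simple eigenvalue, $v>0$, and the adjugate matrix is positive.
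\end{itemize}
By the triangularity above, for fixed $w>0$ the matrix $A_\pm(z,w)$ is stable when $z>0$ is very small or very large.

\subsection{$g$-vectors and $F$-polynomials}
A family of vectors $y^t\in\R^{I_t}$, $t\in\Z$, is an \emph{orbit} if
\begin{equation}\label{eq:orbit}
y^{t+1}_{k^+}=-y_k,\qquad
y^{t+1}_i=y^t_i+\sum_{\tau(k)=t}\big(n^+_{ik}[y_k]_+-n^-_{ik}[-y_k]_+\big)
\end{equation}
for $\tau(k)=t$ and $i\in I_t\cap I_{t+1}$. Here and below $y_k:=y_k^{\tau(k)}$. This is the tropicalization of the mutation rule for $Y$-variables.

Fix $j\in J$. With respect to the seed at time $t$, the cluster variable $T_j$ has a $g$-vector $g^t\in\Z^{I_t}$ and an $F$-polynomial $F^t$~\cite{FZ4}. For $y\in\R^{I_t}$, let $F^t[y]$ be the maximum of $e\cdot y$ over the exponent vectors $e$ of $F^t$. If $j\in I_t$, then $F^t=1$ and $g^t$ is the $j$-th basis vector.

\begin{theorem}[{\cite{FZ4,DWZ}}]\label{thm:DWZ}
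The family $(g^t)$ is an orbit, and each $F^t$ has constant term $1$. For every orbit $y$ we have
\begin{equation}\label{eq:F}
F^{t+1}[y^{t+1}]-F^t[y^t]=\sum_{\tau(k)=t}\big([g_k]_+[-y_k]_+-[-g_k]_+[y_k]_+\big).
\end{equation}
\end{theorem}

Equation~\eqref{eq:F} is the tropical form of the rule
\[
(1+Y_k)^{\min(0,g_k)}F(Y)=(1+Y'_k)^{\min(0,-g_k)}F'(Y')
\]
for a mutation of the initial seed at $k$. The same tropical identity underlies Cao's $F$-invariant~\cite{Cao}. The theorem is stated in the literature for finite quivers. It applies here because, for fixed $j$ and $t$, only finitely many vertices and mutations are involved.

\section{Algebraic entropy}\label{sec:entropy}

As in~\cite{GP3}, we detect entropy by means of the tropical $T$-system.

\begin{proposition}\label{prop:zeros}
If the $T$-system has zero algebraic entropy, then $A_+(z,1)$ and $A_-(z,1)$ are stable for all $z>0$ with $z\ne1$.
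\end{proposition}
\begin{proof}
Throughout this proof we work modulo translations by $\Z^d$. The relations~\eqref{eq:T} then define a birational map $\varphi$ of $\C^N$, where $N=\sum_ap_a$. Since $T_j$ involves $O(\tau(j)^d)$ initial variables, $\deg\varphi^n$ grows subexponentially. So does $\deg\varphi^{-n}$, which is at most $(\deg\varphi^n)^{N-1}$.

Choose integers $x_i$ for $i\in I_0$, substitute $T_i=\xi^{x_i}$, and let $x_j$ be the degree of $T_j$ in $\xi$. Then $|x_j|$ grows subexponentially as $\tau(j)\to\pm\infty$. The relations are subtraction-free, so
\[
x_k+x_{k^+}=\max\Big(\sum_jn^+_{jk}x_j,\ \sum_jn^-_{jk}x_j\Big).
\]
In particular $A_\pm^Tx\ge0$.

Suppose that $\det A_\e(z,1)$ has a real zero greater than $1$, and let $z_0$ be the largest one. Then $A_\e(z_0,1)$ is a limit of stable matrices, so it has a nonzero null vector $(v_a)\ge0$. The function $v_{(a,n)}=v_az_0^{-n}$ satisfies $A_\e v=0$ and decays exponentially as $n\to+\infty$. Rearranging an absolutely convergent sum, we get
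\[
0\le\sum_{\tau(k)\ge0}v_k(A_\e^Tx)_k=\sum_{j\in I_0}c_jx_j,
\qquad\text{where } c_j=v_j-\sum_{\tau(k)\ge0}n^\e_{jk}v_k .
\]
Take $j$ with $v_j>0$ and with $\tau(j)\ge0$ as small as possible. Then $j\in I_0$ and $c_j=v_j>0$. The initial values $x_i$ are arbitrary, so we have a contradiction.

If there is a zero in $(0,1)$, take the smallest one and sum over $\tau(k)<0$ instead. The sum equals $-\sum_{j\in I_0}c_jx_j$, and we again have a contradiction.

Thus $A_\e(z,1)$ is nonsingular on $(0,1)$ and on $(1,\infty)$. It is stable near $0$ and near $\infty$, hence on both intervals.
\end{proof}

\section{The general structure of $T$-systems with zero entropy}\label{sec:structure}

From now on we assume that the $T$-system has zero algebraic entropy. For $s\in S$, let $\Anc_\e(s)$ be the set of sites from which $s$ can be reached by a directed path in $\Gamma_\e$, including $s$ itself.

\subsection{Connectivity}

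\begin{lemma}\label{lem:conn}
Let $U\subset J$ be nonempty and invariant under $j\mapsto j^\pm$. Suppose that $j\in U$ whenever $k\in U$ and $n^+_{jk}+n^-_{jk}>0$. Then $U=J$. In particular, $\Gamma_+\cup\Gamma_-$ is strongly connected.
\end{lemma}
\begin{proof}
Let $i\in U$. We show by descending induction on $t$, for $\tau(i^-)<t\le\tau(i)$, that all neighbors of $i$ in $Q_t$ lie in $U$. For $t=\tau(i)$ this is the hypothesis.

The quiver $Q_t$ is obtained from $Q_{t+1}$ by mutating at the pairwise non-adjacent vertices $k^+$ with $\tau(k)=t$. If $k\in U$, then all neighbors of $k^+$ lie in $U$, so this mutation only changes arrows inside $U$. If $k\notin U$, then $k^+$ is not adjacent to $i$ by induction, so this mutation does not change the arrows at $i$. This completes the induction.

Hence $U\cap I_0$ is a nonempty union of connected components of $Q_0$. It therefore equals $I_0$, and $U=J$.
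\end{proof}

\subsection{The two graphs cross everywhere}

\begin{proposition}\label{prop:meet}
For all $s,s'\in S$ and all $L\ge1$, the sets $\Anc_+(s)$ and $\Anc_-(s')$ intersect modulo $L\Z^d$. Moreover, the $T$-system admits a weakly subadditive labeling.
\end{proposition}
\begin{proof}
Reduce $S$ and $\bA_\pm(z)$ modulo $L\Z^d$, keeping the same notation. Let $z>0$ with $z\ne1$. By Proposition~\ref{prop:zeros}, there is a positive vector $u$ with $A_\e(z,1)^Tu>0$. Lifting it to $S$ shows that the finite matrix $\bA_\e(z)$ is stable, and so is $\bA_\e(1/z)$. Inverting~\eqref{eq:sympl}, put
\begin{equation}\label{eq:R}
R(z):=\bA_-(z)^{-T}\bA_+(1/z)^{-1}=\bA_+(z)^{-T}\bA_-(1/z)^{-1}\ge0 .
\end{equation}
The two expressions give
\begin{equation}\label{eq:AR}
\bA_\pm(z)^TR(z)=\bA_\mp(1/z)^{-1}\ge0 .
\end{equation}

Suppose that a vector $u\ge0$ satisfies $\bA_\pm(z)^Tu\ge0$ for both signs. If $u_{c'}=0$, then $u_c=0$ for every edge $c\to c'$ of $\Gamma_+\cup\Gamma_-$. By Lemma~\ref{lem:conn}, either $u=0$ or $u>0$. This applies to the columns of $R(z)$, which are nonzero. Therefore
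\begin{equation}\label{eq:entry}
0<R(z)_{s's}=\sum_c\big(\bA_-(z)^{-1}\big)_{cs'}\big(\bA_+(1/z)^{-1}\big)_{cs}.
\end{equation}
A site $c$ that contributes to this sum lies in both $\Anc_+(s)$ and $\Anc_-(s')$ modulo $L\Z^d$.

Now take $L=1$, and let $\one$ be the all-ones vector. Let $\l$ be a limit point of $R(z)\one/\|R(z)\one\|$ as $z\to1^-$. By~\eqref{eq:AR} we have $A_\pm(1,1)^T\l\ge0$. The previous paragraph, applied at $z=1$, gives $\l>0$. Thus $\l$ is a weakly subadditive labeling.
\end{proof}

\subsection{Positivity}
The diagonal entries $1+z^{p_a}$ have the wrong sign for the inverse of $A_\e(z,w)$ to be obviously nonnegative as a power series. The next lemma supplies this positivity. It is the only place where we use $g$-vectors.

\begin{lemma}\label{lem:pos}
Let $v\ge0$ be a function on $J$ with $A_\e v=0$, whose support consists of all elements with class in some nonempty set $U$. Then $\Gamma_\e$ has no edge from a class outside $U$ to a class in $U$. Moreover, if $A_U(z,w)$ is the principal submatrix of $A_\e(z,w)$ indexed by $U$, then $A_U(z,w)^{-1}$ is a power series in $z$ whose coefficients are Laurent polynomials in $w$ with nonnegative coefficients.
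\end{lemma}
\begin{proof}
Reversing all arrows if necessary, assume that $\e=+$. For $j$ with class outside $U$, the equation $(A_+v)_j=0$ reads $\sum_kn^+_{jk}v_k=0$. This proves the first claim.

For $i\in I_t$, put $y^t_i=-v_{i^-}+\sum_{\tau(k)<t}n^+_{ik}v_k$. Since $A_+v=0$, we have $y_k=v_k\ge0$ for all $k$, and it follows that $(y^t)$ is an orbit.

Fix $j=(b,0,0)$ with $b\in U$, and apply Theorem~\ref{thm:DWZ} to $T_j$ and to this orbit. We get
\[
F^{t+1}[y^{t+1}]-F^t[y^t]=-\sum_{\tau(k)=t}[-g_k]_+\,v_k .
\]
The quantity $F^t[y^t]$ vanishes for $t=\tau(j)$. It is nonnegative for every $t$, because $F^t$ has constant term $1$. Hence
\begin{equation}\label{eq:green}
g_k\ge0\quad\text{whenever $\tau(k)\ge\tau(j)$ and the class of $k$ is in $U$.}
\end{equation}

Let $\gamma$ be the function on $J$ that vanishes for $\tau<\tau(j)$ and for which $A_+\gamma$ is the indicator function of $j$. By the first claim, $\gamma$ is supported on the classes in $U$. We show by induction on $\tau(k)$ that $g_k=\gamma_k\ge0$ whenever $\tau(k)\ge\tau(j)$. This is clear for $\tau(k)=\tau(j)$. If it holds for all earlier $k$, then the terms $[-g_k]_+$ in~\eqref{eq:orbit} vanish, so $g$ obeys the same linear recursion as $\gamma$ and the next values agree. These values are nonnegative by~\eqref{eq:green} when the class is in $U$, and are zero otherwise.

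Finally, $\big(\sum_{q,n}\gamma_{(a,q,n)}w^qz^n\big)_{a\in U}$ is the column of $A_U(z,w)^{-1}$ indexed by $b$.
\end{proof}

\subsection{Each graph spreads along lines}
A \emph{component} for the sign $\e$ is a set $K$ of classes that forms a strongly connected component of $\Gamma_\e/\Z^d$. The determinant of $A_\e(z,w)$ is the product of the determinants of the blocks $A_K(z,w)$. We call $K$ \emph{critical} if $A_K(1,1)$ is singular.

A closed walk in $\Gamma_\e/\Z^d$ lifts to a walk from some $(a,q+u)$ to $(a,q)$. We call $u\in\Z^d$ its \emph{displacement}. For $w>0$, write $A_K(1,w)=2I-N_K(w)$, and let $\rho_K(w)$ be the spectral radius of the nonnegative matrix $N_K(w)$. If a closed walk in $K$ has length $\ell$ and displacement $u$, then
\begin{equation}\label{eq:trace}
r\,\rho_K(w)^\ell\ge\operatorname{tr}N_K(w)^\ell\ge w^u .
\end{equation}

We need the multivariate form of Kronecker's theorem.

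\begin{theorem}[{Boyd~\cite{Bo}, Smyth~\cite{Sm}}]\label{thm:Boyd}
Let $P$ be a nonzero Laurent polynomial in several variables with integer coefficients. If the mean of $\log|P|$ over the unit torus is zero, then $P$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at nonconstant monomials.
\end{theorem}

\begin{proposition}\label{prop:critical}
Let $K$ be a critical component for the sign $\e$. Then $\Gamma_\e$ has no edge from a class outside $K$ to a class in $K$. The displacements of all closed walks in $K$ lie on one rational line.
\end{proposition}
\begin{proof}
The matrix $A_K(1,1)$ is an irreducible singular limit of stable matrices, so it has a null vector $\nu>0$. Extend $\nu$ by zero to all classes. The vector $A_\e(1,1)\nu$ vanishes on $K$ and is nonpositive elsewhere. For a weakly subadditive labeling $\l$ we have $\l^TA_\e(1,1)\nu\ge0$, so $A_\e(1,1)\nu=0$. Lemma~\ref{lem:pos} now applies with $U=K$. It gives the first claim, and shows that $A_K(z,w)^{-1}$ has nonnegative coefficients.

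Let $P(z,w)=\det A_K(z,w)$. By Proposition~\ref{prop:zeros}, $P(z,1)$ has no zero in $(0,1)$. By Pringsheim's theorem, the series $A_K(z,1)^{-1}$ converges for $|z|<1$. Nonnegativity of the coefficients then implies that $A_K(z,w)^{-1}$ converges absolutely whenever $|z|<1$ and $|w_1|=\dots=|w_d|=1$. So $P$ has no zeros there. Since $P(0,w)=1$, Jensen's formula shows that $\log|P|$ has mean zero on the unit torus.

We have $P(1,1)=0$, and the only cyclotomic polynomial that vanishes at $1$ is the linear one. By Theorem~\ref{thm:Boyd}, $P$ is therefore divisible by $z^iw^\alpha-1$ for some $i\in\Z$ and $\alpha\in\Z^d$.

Let $\theta\in\R^d$ be orthogonal to $\alpha$, and put $w(x)=(e^{x\theta_1},\dots,e^{x\theta_d})$ for $x\in\R$. Then $P(1,w(x))=0$, so $2$ is an eigenvalue of $N_K(w(x))$ for every $x$. At $x=0$ it is the Perron eigenvalue, which is simple. Hence $\rho_K(w(x))=2$ for small $x$. The Perron eigenvalue of an irreducible nonnegative matrix is real analytic in $x$, so $\rho_K(w(x))=2$ for all $x\in\R$. By~\eqref{eq:trace}, every displacement $u$ of a closed walk in $K$ satisfies $\theta\cdot u=0$. This holds for all $\theta\perp\alpha$, so $u\in\R\alpha$.
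\end{proof}

\begin{proposition}\label{prop:noncritical}
If there is no critical component for the sign $\e$, then every closed walk in $\Gamma_\e/\Z^d$ has displacement zero.
\end{proposition}
\begin{proof}
Suppose not. By~\eqref{eq:trace}, there is $w>0$ for which $A_\e(1,w)$ is not stable. Since $A_\e(z,w)$ is stable for small $z$, it has a nonzero null vector $(v_a)\ge0$ at some $z_0>0$. Apply Lemma~\ref{lem:pos} to the function $v_aw^{-q}z_0^{-n}$, with $U=\{a:v_a>0\}$. We find that $U$ is a union of components, and that the entries of $A_U(z,1)^{-1}$ are rational functions with nonnegative Taylor coefficients.

These entries are not all polynomials, because $\det A_U(z,1)$ has positive degree. By Pringsheim's theorem, one of them has a positive real pole. This pole is a zero of $\det A_U(z,1)$, and hence of $\det A_\e(z,1)$. By Proposition~\ref{prop:zeros} it equals $1$, so there is a critical component. This is a contradiction.
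\end{proof}

\section{Proof of the dimension bound}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The weakly subadditive labeling was found in Proposition~\ref{prop:meet}.

For each sign $\e$, choose a site $s_\e$ as follows. If there is a critical component for $\e$, take $s_\e$ with class in it and put $\kappa_\e=1$. Otherwise take any site and put $\kappa_\e=0$.

Every walk in $\Gamma_\e/\Z^d$ can be reduced to a walk of length less than $r$ by deleting closed walks. If $\kappa_\e=1$, Proposition~\ref{prop:critical} therefore shows that $\Anc_\e(s_\e)$ lies within bounded distance of a rational line. If $\kappa_\e=0$, Proposition~\ref{prop:noncritical} shows that it is finite. In both cases there is a constant $C$ such that
\begin{equation}\label{eq:count}
\#\big(\Anc_\e(s_\e)\bmod L\Z^d\big)\le CL^{\kappa_\e}\qquad\text{for all }L\ge1 .
\end{equation}
By Proposition~\ref{prop:meet}, each of the $L^d$ translates of $\Anc_-(s_-)$ meets $\Anc_+(s_+)$ modulo $L\Z^d$. Thus $L^d\le C^2L^{\kappa_++\kappa_-}$ for all $L$, and so
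\[
d\le\kappa_++\kappa_-\le2 .
\]

Suppose now that $d=2$, so that both signs have critical components. Let $e_\e\ge1$ be the order of the pole of $A_\e(z,1)^{-1}$ at $z=1$. No edge enters a critical component from outside, and the remaining blocks are invertible at $z=1$. Hence this order is attained by $A_{K_\e}(z,1)^{-1}$ for some critical component $K_\e$. It is attained by every entry of that matrix, since the adjugate of $A_{K_\e}(1,1)$ is positive.

By Proposition~\ref{prop:meet} with $L=1$, the components $K_+$ and $K_-$ share a class $c$. All terms in~\eqref{eq:entry} are nonnegative, so $R(z)_{cc}$ has a pole of order at least $e_++e_-$ at $z=1$. The right side of~\eqref{eq:AR} has a pole of smaller order. Therefore the limit $\l$ of $R(z)\one/\|R(z)\one\|$ satisfies $A_\pm(1,1)^T\l=0$, that is, it is additive.
\end{proof}

\section{Proof of the classification in dimension three}\label{sec:classif}

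We begin with a periodic version of a familiar fact about subadditive functions on infinite graphs; see~\cite{HPR}. A \emph{line} is a path that is infinite in both directions.

\begin{lemma}\label{lem:line}
Let $N$ be a nonnegative integer matrix with symmetric support, whose underlying graph is infinite, connected and locally finite. Suppose that a group preserves $N$ and has finitely many orbits on the vertices, and that an invariant function $\l>0$ satisfies $N^T\l\le2\l$. Then $N$ is the adjacency matrix of a line, and $\l$ is constant.
\end{lemma}
\begin{proof}
The graph contains arbitrarily long simple paths. Translating their midpoints into a finite set and passing to a limit, we find a line in it. Along this line $\l$ is concave and bounded, hence constant. The inequality $N^T\l\le2\l$ then leaves no room for further edges, loops or multiplicities at its vertices. By connectedness, the line is the whole graph.
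\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
The Laurent polynomials produced by~\eqref{eq:oct} have bounded exponents by Speyer's theorem~\cite{Sp}, so its entropy is zero. Conversely, let $d=2$ and assume zero entropy. Reversing all arrows if necessary, suppose that $\Gamma_+$ is symmetric. Put
\[
X=\bA_+(1)=2I-N_+,\qquad M=\bA_-(1)=2I-N_-,
\]
and let $\l$ be a weakly subadditive labeling.

\emph{Step 1: the components of $\Gamma_+$ are lines.} The connected component of $s$ in $\Gamma_+$ is $\Anc_+(s)$. It is infinite, since otherwise Proposition~\ref{prop:meet} and~\eqref{eq:count} would give $L^2=O(L)$. Apply Lemma~\ref{lem:line} to it, with the action of its stabilizer in $\Z^2$. We find that it is a line on which $\l$ is constant, and that $X$ restricts to its Laplacian. We call these lines \emph{rows}. The stabilizer of a row acts on it freely with finitely many orbits, so it has rank one. Hence there are infinitely many rows.

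\emph{Step 2: the rows are arranged along a line.} Since $X$ is symmetric, \eqref{eq:sympl} at $z=1$ reads $XM^T=MX$. In terms of blocks indexed by rows $C$ and $C'$,
\begin{equation}\label{eq:block}
X_C\,(M_{C'C})^T=M_{CC'}\,X_{C'} .
\end{equation}
A finitely supported harmonic function on a line is zero, so $M_{CC'}=0$ if and only if $M_{C'C}=0$. Applying~\eqref{eq:block} to the constant function shows that the column sums of $M_{C'C}$ form a bounded harmonic function on $C$, which must be constant. So the integer
\[
\bar N_{C'C}=\sum_{s'\in C'}(N_-)_{s's}
\]
does not depend on $s\in C$.

The matrix $\bar N$ has symmetric support and satisfies $\bar N^T\l\le2\l$. Its graph is connected by Lemma~\ref{lem:conn}. By Lemma~\ref{lem:line}, it is the adjacency matrix of a line. Thus every site receives exactly two edges of $\Gamma_-$, each of multiplicity one, and they come from the two neighboring rows.

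\emph{Step 3: the sites form a square grid.} Let $C$ and $C'$ be neighboring rows, each identified with $\Z$. Let $\phi:C\to C'$ and $\psi:C'\to C$ send a site to the source of its incoming $\Gamma_-$-edge from the other row. Applying~\eqref{eq:block} to the indicator function $\delta_j$ of $j\in C'$ gives
\[
X_C\,\one_{\phi^{-1}(j)}=2\delta_{\psi(j)}-\delta_{\psi(j-1)}-\delta_{\psi(j+1)} .
\]
If the finite set $\phi^{-1}(j)$ is empty, then $\psi(j\pm1)=\psi(j)$.

If it is nonempty, then the positive values of the left side add up to at least $2$, and the left side is positive at both the smallest and the largest element of $\phi^{-1}(j)$. Comparing with the right side, we get $\phi^{-1}(j)=\{\psi(j)\}$, and $\psi(j\pm1)$ are the two neighbors of $\psi(j)$.

These two cases cannot occur for consecutive values of $j$, and the second one occurs for some $j$. So it occurs for all $j$, and $\phi$ and $\psi$ are mutually inverse isomorphisms of lines. We may therefore identify $S$ with $\Z^2$ in such a way that $\Gamma_+$ consists of the horizontal edges and $\Gamma_-$ of the vertical ones, all with multiplicity one.

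\emph{Step 4: the time shifts.} For neighboring sites $s$ and $s'$, the corresponding entry of $\bA_\pm(z)$ is $-z^{m(s,s')}$ for some integer $m(s,s')$. The $(s,s')$ entry of~\eqref{eq:sympl} is
\[
z^{-m(s,s')}(1+z^{p_{s'}})=(1+z^{-p_s})\,z^{m(s',s)} .
\]
Hence all $p_s$ are equal to the same number $p$, and $m(s,s')+m(s',s)=p$. So the function $h(s,s')=m(s,s')-p/2$ is antisymmetric.

Let $s,c,s'',c'$ be the corners of a unit square in cyclic order. The $(s,s'')$ entry of~\eqref{eq:sympl} gives
\[
h(s,c)+h(c,s'')=h(s,c')+h(c',s'') .
\]
It follows that $h(s,s')=f(s')-f(s)$ for some function $f$ on $S$.

For $s=(i,j)$, rename the variable $T_{(s,n)}$ as $T_{i,j,k}$ with $k=2(n+f(s))/p$. Then~\eqref{eq:T} becomes~\eqref{eq:oct}. Each relation involves a single value of $i+j+k$ in $\R/2\Z$, so by Lemma~\ref{lem:conn} only one such value occurs. After adding a constant to $k$, we obtain the octahedron recurrence on one parity class of $\Z^3$.
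\end{proof}

\section{Conjectures}\label{sec:conj}

Our results leave two questions open. First, Theorem~\ref{thm:dim} needs no symmetry assumption, but Theorem~\ref{thm:oct} does. We have not been able to remove it.

\begin{conjecture}
The octahedron recurrence is the only $T$-system of dimension three with zero algebraic entropy.
\end{conjecture}

Second, in Definition~\ref{dfn:T} every variable is exchanged for one of its own translates in time. This is what makes the off-diagonal entries of $A_\pm(z,w)$ nonpositive, and our proof does not apply without it. For more general mutation sequences we expect the following form of the dimension bound.

\begin{conjecture}
Consider a periodic, $\Z^d$-invariant sequence of mutations of a locally finite $\Z^d$-periodic quiver. If it has zero algebraic entropy, then each cluster variable produced after $t$ steps depends on $O(t^2)$ initial variables.
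\end{conjecture}

\end{document}
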